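\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title{On the cost of removing limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an orbit closure of $2\times\dots\times 2$ tensors whose second
secant variety contains a point of rank exponential in the number of factors.
We also give three-way tensors for which turning a degeneration into a
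restriction requires polynomially many copies. The method extends to arithmetic
circuits with an oracle. Relative to one oracle, Valiant's conjecture is true
and its border version is false. Relative to another, $\VP=\VNP$ and this class
is not closed under limits.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$.

A limit of short expressions need not have a short expression. Buczy\'nski and
Landsberg \cite{BL} studied the first cases of this phenomenon for tensors. On
the second secant variety of a Segre product with $n$ factors the largest rank
is $n$, and on the third secant variety of a product with three factors it is
five. One of their motivations was the use of limits in algorithms, where the
general question is whether limits can be removed at polynomial cost. For
arithmetic circuits this is the question whether $\VP=\overline{\VP}$, see
\cite{Bu04,BLMW,GMQ}. A positive answer would make Valiant's conjecture
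$\VP\ne\VNP$ \cite{Val} equivalent to the conjecture
$\VNP\not\subseteq\overline{\VP}$, the circuit form of the statement pursued in
geometric complexity theory \cite{MS}. Even the inclusion
$\overline{\VP}\subseteq\VNP$ is unknown.

We show that these questions have negative answers once the basic building
block is allowed to be a suitable tensor or polynomial. We do not settle them
for the Segre variety, or for circuits without an oracle. Our results show that
a positive solution there must use special properties of the building block.

\subsection{Definitions and conventions}

Let $X\subset\PP V$ be a nondegenerate projective variety with affine cone
$\hat X$. The \emph{rank} $R_X(p)$ is the least number of points of $X$ whose
span contains $p$. The secant variety $\sigma_r(X)$ is the closure of the set of
points of rank at most $r$. A \emph{restriction} of a tensor
$T\in A_1\ot\cdots\ot A_n$ is its image under a tensor product of linear maps
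$A_i\to B_i$. A \emph{degeneration} of $T$ is a limit of restrictions.

A \emph{p-family} is a sequence of polynomials whose degrees and numbers of
variables are polynomially bounded. An \emph{oracle} is a p-family
$g=(g_m)_{m\ge1}$ in which $g_m$ has at least $m$ variables. A
\emph{$g$-circuit} is an arithmetic circuit whose inputs are variables and
arbitrary complex constants, and whose gates compute a sum of two arguments, a
product of two arguments, or one of the $g_m$. Its \emph{size} is the number of
nodes plus the number of wires. Thus a circuit of size $s$ uses only $g_m$ with
$m\le s$. A p-family $(f_n)$ belongs to
\begin{itemize}
\item $\VP^g$ if $f_n$ has $g$-circuits of polynomial size,
\item $\overline{\VP^g}$ if $f_n$ is a coefficientwise limit of polynomials with
$g$-circuits of size bounded by a fixed polynomial in $n$,
\item $\VNP^g$ if $f_n(x)=\sum_{e\in\{0,1\}^{r(n)}}p_n(x,e)$ for some
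$(p_n)\in\VP^g$.
\end{itemize}
The classes $\VP^g$ and $\VNP^g$ are due to B\"urgisser \cite{Bu99}. He allows a
circuit to use only one member of the oracle. Replacing $g_m$ by
$\sum_{j\le m}y_jg_j$, with new variables $y_j$, converts our convention to his.

If $0\le s<2^m$ has binary digits $s_0,\dots,s_{m-1}$ and
$u=(u_0,\dots,u_{m-1})$, we write $u^s=\prod_i u_i^{s_i}$. The substitution
$u_i=t^{2^i}$ turns $u^s$ into $t^s$.

\subsection{Results on ranks of tensors}

The Segre variety is the orbit of a rank one tensor. For other orbits, the
bound $n$ of \cite[Prop.~1.1]{BL} can fail exponentially.

\begin{theorem}\label{thm:secant}
Let $n=5m$ with $m\ge7$. There is a tensor $T\in(\CC^2)^{\ot n}$ whose orbit
closure $X=\overline{GL_2^{\,n}\cdot[T]}$ has a point $p\in\sigma_2(X)$ with
\[
R_X(p)\ge 2^{n/5}.
\]
\end{theorem}

Points of large rank on $\sigma_2$ are easy to find for curves of large degree.
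In contrast, this $X$ is parametrized by multilinear forms of degree $n$ in
$4n$ variables.

With three factors we obtain a polynomial gap between degeneration and
restriction.

\begin{theorem}\label{thm:three}
Let $N=3j^5$ with $j\ge1$. There are three-way tensors $T$ and $S$, with all
factors of dimension at most $N$, such that $S$ is a degeneration of $T$, and
the least number of restrictions of $T$ with sum $S$ is exactly $(N/3)^{2/5}$.
\end{theorem}

The upper bound here is Bini's interpolation argument \cite{Bini}, see also
\cite{CJZ}. So that argument can be exactly optimal.

\begin{remark}
For ordinary three-way rank, Zuiddam \cite{Zui} gave tensors whose ratio of rank
to border rank is at least $3-o(1)$. A form of degree $d$ and border Waring rank
$r$ has Waring rank at most $4^rd$ \cite{DGIJL}, and at most
$r^{O(\sqrt r)}d$ \cite{Shp}. The cost of interpolation is governed by the order
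of approximation, for which there is an exponential bound in general \cite{LL}
and there are polynomial bounds in special cases \cite{GKO}.
\end{remark}

\subsection{Results on circuits}

In our main results the exact computation may be any circuit. It may multiply
oracle values, feed them back into the oracle, and use constants that depend on
the whole oracle.

\begin{theorem}\label{thm:one}
There is an oracle $g$ with integer coefficients such that
\[
\VP^g\subsetneq\VNP^g\subseteq\overline{\VP^g}.
\]
More precisely, $\VNP^g$ contains a family $(f_m)$ with the following
properties: $f_m$ is multilinear in $m$ variables, it has approximating
$g$-circuits of polynomial size with two oracle gates, and every $g$-circuit
computing it exactly has size greater than $2^{m/2}-1$.
\end{theorem}

\begin{theorem}\label{thm:two}
There is an oracle $g$ with integer coefficients such that
\[
\VP^g=\VNP^g\subsetneq\overline{\VP^g}.
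\]
\end{theorem}

\begin{corollary}
None of the following statements has a proof that remains valid in the presence
of an arbitrary oracle:
\begin{enumerate}
\item $\VP=\overline{\VP}$,
\item $\overline{\VP}\subseteq\VNP$,
\item if $\VP\ne\VNP$, then $\VNP\not\subseteq\overline{\VP}$,
\item if $\VP=\VNP$, then $\VP=\overline{\VP}$.
\end{enumerate}
\end{corollary}

\begin{remark}
B\"urgisser \cite{Bu99} constructed complete families for $\VNP^g$ and an oracle
with $\VP^g=\VNP^g$, in analogy with Baker, Gill and Solovay \cite{BGS}. We use
their idea of coding a complete problem for the short oracle polynomials into
the longer ones. Limits are known to add power in some restricted models, such
as branching programs of width two \cite{BIZ} and depth three circuits of top
fan-in two \cite{Kum}. The exact versions of those models cannot compute all
polynomials. In the opposite direction, Bhargav, Dwivedi and Saxena \cite{BDS}
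place a restricted, ``presentable'' form of $\overline{\VP}$ inside $\VNP$ over
finite fields.
\end{remark}

\subsection{Overview}
In \S\ref{sec:tri} we record the linear algebra behind the first three theorems.
In \S\ref{sec:tensors} we prove Theorems \ref{thm:secant} and \ref{thm:three}.
In \S\ref{sec:oracles} we set up the recursive construction of oracles. Theorem
\ref{thm:one} is proved in \S\ref{sec:one}. Theorem \ref{thm:two} needs a
different limit, taken along an arc with exponentially many parameters, and is
proved in \S\ref{sec:two}.

\section{Triangular completions}\label{sec:tri}

Index the rows and columns of $h\times h$ matrices by $0\le s,s'<h$. The rank one
matrix
\begin{equation}\label{eq:M}
M(t)=(t^{s-s'})_{s,s'}
\end{equation}
tends to the identity on the entries $s\ge s'$ as $t\to0$. On the other hand, a
matrix that equals the identity on those entries is invertible. We need the
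following forms of this familiar fact. See \cite{Woe} for triangular completion
problems in general.

\begin{lemma}\label{lem:tri}
\begin{enumerate}
\item An $h\times h$ block matrix whose diagonal blocks have rank $\rho$, and
whose blocks with $s>s'$ vanish, has rank at least $h\rho$.
\item Let $M_1,\dots,M_q$ be $h\times h$ matrices of rank at most one, with
$q<h$. There are numbers $C_{ss'}$, $s\ge s'$, such that $\sum_sC_{ss}=1$ and
$\sum_{s\ge s'}C_{ss'}(M_i)_{ss'}=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose an invertible $\rho\times\rho$ submatrix of each diagonal block.
The chosen rows and columns form an invertible block triangular matrix. If (2)
fails, then some linear combination of the $M_i$ equals the identity on the
entries $s\ge s'$. Its rank is at most $q$, contradicting (1).
\end{proof}

We will store data as the trace of a triangular array whose entries are otherwise
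general. One limit recovers the trace, while by (2) fewer than $h$ exact
evaluations say nothing about it. This is a form of linear secret sharing. The
role of the exponential weights $2^i$ in \eqref{eq:M} is reminiscent of Beigel's
oracle construction \cite{Bei}.

\section{Ranks of limits of tensors}\label{sec:tensors}

\subsection{Proof of Theorem \ref{thm:secant}}

Put $h=2^{m-1}$ and write $(\CC^2)^{\ot n}=H\ot H'\ot B$, where $H$ and $H'$ have
$m$ factors each and $B$ has $3m$ factors. Using binary digits, identify
$(H\ot H')^*$ with the space of $2h\times 2h$ matrices. A \emph{product covector}
is a nonzero element of this space that is a product of $2m$ covectors on
$\CC^2$. It has matrix rank one. Set
\[
K=\{\diag(U,U)\mid U\text{ is $h\times h$ and }U_{ss'}=0\text{ for }s\ge s'\}.
\]
Every element of $K$ has even rank, so $K$ contains no product covector. Every
element of $\Id+K$ has rank $2h$.

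Let $\cL=K^\perp\ot B$. We view $T\in\cL$ as a linear map $(H\ot H')^*\to B$ that
vanishes on $K$. Fix a nonzero product vector $e\in H\ot H'$. For general
$T\in\cL$ put $S=T(\Id)\ne0$ and $p=[e\ot S]$. The variety $X$ is nondegenerate
because $(\CC^2)^{\ot n}$ is an irreducible representation.

The matrices $\alpha(t)=\diag(M(t),0)$ and $\alpha'(t)=\diag(0,M(t))$ are product
covectors. Hence $e\ot T(\alpha(t))$ and $e\ot T(\alpha'(t))$ are restrictions of
$T$, and they lie in $\hat X$. Since $\alpha(t)+\alpha'(t)\equiv\Id+O(t)$ modulo
$K$, their sum tends to $e\ot S$. Thus $p\in\sigma_2(X)$.

Let $q=2^m-1$ and suppose $R_X(p)\le q$. Contracting with a product covector that
takes the value one on $e$ gives $S=S_1+\dots+S_q$. Here each $S_i$ is a limit of
vectors $\gamma(T(\alpha))$, where $\alpha$ is a product covector and $\gamma$ is
a tensor product of $3m$ endomorphisms of $\CC^2$.

To control these limits, let $\mathcal G$ be the closure of the set of graphs of
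such $\gamma$ in the Grassmannian of $(\dim B)$-planes in $B\oplus B$. Then
$\dim\mathcal G\le12m$. By moving scalars into $\gamma$ we may assume that
$\alpha$ has norm one. Passing to convergent subsequences gives product covectors
$\alpha_i$ and planes $\Gamma_i\in\mathcal G$ such that
\begin{equation}\label{eq:rel}
T(\Id)=S_1+\dots+S_q,\qquad (T(\alpha_i),S_i)\in\Gamma_i\quad(1\le i\le q).
\end{equation}

Now fix the $\alpha_i$ and $\Gamma_i$. The tensors $T$ for which \eqref{eq:rel}
has a solution $S_1,\dots,S_q$ form a linear subspace $\cL'\subseteq\cL$. Put
$V_i=\{b\in B\mid(0,b)\in\Gamma_i\}$ and $v=\max_i\dim V_i$. We bound the
codimension of $\cL'$ in two ways.

First, the projection of $\Gamma_i$ to the first copy of $B$ has codimension
$\dim V_i$. The map $T\mapsto T(\alpha_i)$ is onto $B$, as $\alpha_i\notin K$.
So $\operatorname{codim}\cL'\ge v$.

Second, $\Id\notin K+\langle\alpha_1,\dots,\alpha_q\rangle$ because $q<2h$.
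Hence $T(\Id)$ takes every value in $B$ on the subspace where all $T(\alpha_i)$
vanish. On that subspace \eqref{eq:rel} forces $T(\Id)\in\sum V_i$. So
$\operatorname{codim}\cL'\ge\dim B-qv$.

Together these give $\operatorname{codim}\cL'\ge\dim B/(q+1)=2^{2m}$. The data
$(\alpha_i,\Gamma_i)_i$ range over a variety of dimension at most
$q(2m+1+12m)$, which is less than $2^{2m}$ for $m\ge7$. Therefore a general $T$
lies in none of the spaces $\cL'$, and $R_X(p)\ge2^m$.\qed

\subsection{Proof of Theorem \ref{thm:three}}

Let $h=j^2$, let $\dim B_1=\dim B_2=3j^3$ and $\dim B_3=3j^4$, and put
$B=B_1\ot B_2\ot B_3$. Set
\[
A_1=B_1\ot\CC^h,\qquad A_2=B_2\ot\CC^h,\qquad A_3=B_3.
\]
Let $\cL\subset A_1\ot A_2\ot A_3$ be the space of tensors
$T=\sum_{s\ge s'}T_{ss'}\ot e_s\ot e_{s'}$ with $T_{ss'}\in B$, and put
$S=\tr T=\sum_sT_{ss}$.

For $t\ne0$ the tensor $\sum t^{s-s'}T_{ss'}$ is a restriction of $T$. Its limit
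at $t=0$ is $S$, and so is its average over the $h$-th roots of unity. Thus $S$
is a degeneration of $T$ and a sum of $h$ restrictions.

Let $q<h$, and let $G\colon A_1\ot A_2\ot A_3\to B$ be a sum of $q$ tensor
products of linear maps $A_i\to B_i$. We claim that $\tr-G\colon\cL\to B$ is
surjective. Otherwise a nonzero $\xi\in B^*$ annihilates its image. Let $\rho$
be the rank of $\xi$ as a bilinear form on $B_1\times(B_2\ot B_3)$. Then
$\xi\circ G$ has rank at most $q\rho$ as a bilinear form on
$A_1\times(A_2\ot A_3)$. But its block $(s,s')$ equals $\xi$ for $s=s'$ and
vanishes for $s>s'$. This contradicts Lemma \ref{lem:tri}(1).

So for each $G$ the equation $\tr T=G(T)$ defines a subspace of $\cL$ of
codimension $\dim B=27j^{10}$. The maps $G$ depend on at most
\[
q\sum_i\dim A_i\dim B_i=27j^8q<27j^{10}
\]
parameters. A general $T\in\cL$ therefore satisfies none of these equations.\qed

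\section{Constructing oracles}\label{sec:oracles}

\subsection{A universal exponential sum}

In all our oracles, $g_j$ has at most $20j^4$ variables and degree at most
$20j^4$. Put $I_m=\{j\ge1\mid20j^4\le m\}$. We define a polynomial $K_m$ that
depends only on the $g_j$ with $j\in I_m$, and in particular only on
$g_1,\dots,g_{m-1}$.

Take variables $x=(x_1,\dots,x_m)$ and $e=(e_1,\dots,e_m)$. For $i=1,\dots,m$ set
\begin{equation}\label{eq:univ}
W_i=(b_i+\ell_i)(b_i'+\ell_i')-b_ib_i'
+\sum_{j\in I_m}a_{ij}\bigl(g_j(b_{ij}+\ell_{ij})-g_j(b_{ij})\bigr).
\end{equation}
Here $b_{ij}$ and $\ell_{ij}$ are vectors with one entry for each variable of
$g_j$. The forms $\ell_i,\ell_i'$ and the entries of $\ell_{ij}$ are homogeneous
linear forms in $x,e,W_1,\dots,W_{i-1}$. All their coefficients, together with
$b_i,b_i',a_{ij}$, the entries of $b_{ij}$, and one more symbol $a_0$, are
independent variables. Denote them collectively by $a$. Let $W_m^{\le m}$ be the
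part of $W_m$ of degree at most $m$ in $(x,e)$, and put
\[
K_m(x,a)=\sum_{e\in\{0,1\}^m}\bigl(a_0+W_m^{\le m}(x,e,a)\bigr).
\]
The coefficients of $K_m$ are integer polynomials in those of the $g_j$. A
\emph{specialization} of $K_m$ is obtained by substituting complex numbers for
$a$ and zero for a final segment of the variables $x$.

\begin{lemma}\label{lem:univ}
\begin{enumerate}
\item $K_m$ has at most $15m^4$ variables and degree at most $4m^3$.
\item Suppose the $g_j$ have coefficients in a polynomial ring $\ZZ[c]$, and
$\deg g_j\le20j^4$ when the variables $c$ are counted as well. Then
$\deg K_m\le4m^3$ with the variables $c$ counted.
\item If $(f_n)\in\VNP^g$, then $f_n$ is a specialization of $K_{M(n)}$ for a
polynomially bounded function $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of variables is at most
\[
m+1+m\bigl(2(3m+1)+m+m^2(3m+1)\bigr)\le15m^4.
\]
Each $W_i$ vanishes at $x=e=0$. We claim that its part of degree $k\ge1$ in
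$(x,e)$ has degree at most $ik(m+2)$ in $(a,c)$. By \eqref{eq:univ} this part is
a sum of products. Each consists of a coefficient of degree at most $m+1$ and at
most $k$ homogeneous parts of the forms $\ell$, whose degrees in $(x,e)$ add up
to $k$. By induction on $i$, its degree in $(a,c)$ is at most
\[
m+1+k+(i-1)k(m+2)\le ik(m+2).
\]
Hence $\deg K_m\le m+m^2(m+2)\le4m^3$. This proves (1) and (2).

For (3), write $f_n=\sum_{e\in\{0,1\}^r}p_n(x,e)$, where $p_n$ has a $g$-circuit
of size $s$. Choose $M$ at least as large as $20s^4$, the degree of $p_n$, and
its number of variables. Order the gates of the circuit. We can choose $a$ so
that $W_i$ is the polynomial computed at the $i$-th gate minus its constant term:
the constant terms of the arguments go into the $b$'s, and the rest goes into the
$\ell$'s. Since $M>s$, we can also arrange that $W_M=2^{r-M}(p_n-p_n(0))$ and
$a_0=2^{r-M}p_n(0)$. Then $K_M$ specializes to $f_n$.
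\end{proof}

\subsection{Choosing the parameters}

The oracles will depend on finite blocks of parameters
$\theta_1,\theta_2,\dots$, and we will impose one requirement for each $m$.

\begin{lemma}\label{lem:choose}
Suppose that for every $m$, and all integer values of
$\theta_1,\dots,\theta_{m-1}$, there is a nonzero polynomial in finitely many of
the remaining parameters whose nonvanishing implies the $m$-th requirement. Then
there are integer values of all the parameters that meet every requirement.
\end{lemma}

\begin{proof}
Choose the blocks in order. When $\theta_m$ is to be chosen, we have $m$ nonzero
polynomials in the parameters not yet fixed, one for each of the first $m$
requirements. Integer points are Zariski dense, so we can choose $\theta_m$ to
keep all of them nonzero. Each polynomial eventually becomes a nonzero constant.
\end{proof}

The constants of a circuit will be handled by the following consequence of
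generic smoothness and the implicit function theorem.

\begin{lemma}\label{lem:section}
Let $\Theta$ be an affine space and $\Sigma\subset\Theta\times\CC^k$ an algebraic
set whose projection to $\Theta$ is Zariski dense. Then on some nonempty
Euclidean open subset of $\Theta$ there is a holomorphic map
$\theta\mapsto a(\theta)$ with $(\theta,a(\theta))\in\Sigma$.\qed
\end{lemma}

\section{Hiding a trace: proof of Theorem \ref{thm:one}}\label{sec:one}

\subsection{The oracle}

Suppose $g_1,\dots,g_{m-1}$, and hence $K_m$, are defined. Let $f_m$ be a
multilinear polynomial in new variables $z=(z_0,\dots,z_{m-1})$, and let $w$ be
another variable. Put
\[
P_m=K_m(x,a)+wf_m(z).
\]
For $0\le s'\le s<2^m$ choose polynomials $c^m_{ss'}$ in $(x,a,w,z)$ of degree at
most $4m^3$, subject only to
\begin{equation}\label{eq:trace}
\sum_s c^m_{ss}=P_m.
\end{equation}
With two more sets $u,v$ of $m$ variables each, define
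\begin{equation}\label{eq:g}
g_m=\sum_{s\ge s'}c^m_{ss'}\,u^sv^{s'}.
\end{equation}
By Lemma \ref{lem:univ}(1), the degree of $g_m$ and its number of variables are
at most $20m^4$. The block $\theta_m$ consists of the coefficients of $f_m$ and
of the $c^m_{ss'}$ with $(s,s')\ne(0,0)$. The coefficients of $g_m$ are integer
polynomials in $\theta_1,\dots,\theta_m$.

\subsection{The inclusions}

The substitution $u_i=t^{2^i}$, $v_i=t^{-2^i}$ turns $g_m$ into
\begin{equation}\label{eq:curve}
\sum_{s\ge s'}t^{s-s'}c^m_{ss'}=P_m+O(t).
\end{equation}
Setting $w=0$ shows that every specialization of $K_m$ is a limit of polynomials
computed by a single gate $g_m$. By Lemma \ref{lem:univ}(3),
$\VNP^g\subseteq\overline{\VP^g}$. Likewise $f_m=P_m|_{w=1}-P_m|_{w=0}$ is
approximated using two oracle gates.

Let $\zeta$ be a primitive $2^m$-th root of unity. The average of
\eqref{eq:curve} over $t=\zeta^k$, $0\le k<2^m$, is $P_m$. If $k$ has binary
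digits $e_0,\dots,e_{m-1}$, then
\[
\zeta^{\pm k2^i}=\prod_j\bigl(1+e_j(\zeta^{\pm2^{i+j}}-1)\bigr).
\]
Hence $(P_m)$ and $(f_m)$ belong to $\VNP^g$. All of this holds for every choice
of the parameters.

\subsection{The lower bound}

Fix $m$ and the blocks $\theta_1,\dots,\theta_{m-1}$. Consider a circuit in the
variables $z$ of size $L\le2^{m/2}-1$, so that $L(L+1)<2^m$. Leave its $k\le L$
constants unspecified. Let $\Theta$ be the affine space of the blocks
$\theta_m,\dots,\theta_M$, where $M=\max(m,L)$. The pairs
$(\theta,\kappa)\in\Theta\times\CC^k$ for which the circuit with constants
$\kappa$ computes $f_m$ form an algebraic set.

We claim that its projection to $\Theta$ is not dense. There are finitely many
such circuits, so the claim and Lemma \ref{lem:choose} will finish the proof.

Suppose the projection is dense. By Lemma \ref{lem:section} there is a
holomorphic choice of correct constants $\kappa(\theta)$ near some point
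$\theta^0$. Choose a set $Z$ of $k+1$ points of $\{0,1\}^m$. Run the circuit with
the oracle given by $\theta^0$ and the constants $\kappa(\theta^0)$ on each point
of $Z$, and record the arguments of all oracle gates. There are at most
$L(k+1)<2^m$ recorded queries.

A recorded query to $g_j$ determines a rank one matrix $(u^sv^{s'})_{s,s'}$. By
Lemma \ref{lem:tri}(2), for $m\le j\le M$ there are numbers $C^j_{ss'}$ with
$\sum_sC^j_{ss}=1$ such that
\[
Q_j(u,v)=\sum_{s\ge s'}C^j_{ss'}u^sv^{s'}
\]
vanishes at every recorded query to $g_j$.

Let $\Psi\cong\CC^{k+1}$ be the space of multilinear polynomials in $z$ that
vanish on $\{0,1\}^m\setminus Z$. For $\psi\in\Psi$ we modify $\theta^0$ as
follows. Replace $f_m$ by $f_m+\psi$, and keep $f_j$ for $j>m$. Then, for
$j=m,\dots,M$ in this order, let $\Delta_j$ be the resulting change in $P_j$, and
replace
\[
c^j_{ss'}\quad\text{by}\quad c^j_{ss'}+C^j_{ss'}\Delta_j .
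\]
This is well defined because $P_j$ depends only on $f_j$ and on
$g_1,\dots,g_{j-1}$. It preserves \eqref{eq:trace} and the degree bound. We obtain
a polynomial map $\psi\mapsto\theta(\psi)$ with $\theta(0)=\theta^0$. By
\eqref{eq:g} the polynomial $g_j$ changes by $\Delta_jQ_j$. So the answers to all
recorded queries are unchanged.

The map $\psi\mapsto\kappa(\theta(\psi))$ is holomorphic from a neighborhood of
zero in $\CC^{k+1}$ to $\CC^k$. Its fiber through zero therefore has positive
dimension. Choose a small $\psi\ne0$ in that fiber. The circuits for $\theta^0$
and $\theta(\psi)$ have the same constants. By induction over the gates, they
compute the same value at every gate on each input from $Z$. Their outputs are
$f_m$ and $f_m+\psi$, so $\psi$ vanishes on $Z$. Then $\psi$ vanishes on
$\{0,1\}^m$ and is zero, a contradiction.\qed

\section{Hiding an arc: proof of Theorem \ref{thm:two}}\label{sec:two}

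The limit \eqref{eq:curve} can be replaced by an exponential sum because the arc
along which it is taken is known. We now let the arc vary too.

\subsection{Limits along a general arc}

Fix $m$, put $h=2^m-1$, and let $R=\CC[\xi]/(\xi^{h+1})$. We identify elements of
$R$ with their representatives of degree at most $h$. Let $R[\eta]_{\le j}$
denote the polynomials over $R$ of degree at most $j$. The block of parameters
$\theta=\theta_m$ consists of
\[
p\in\xi R,\qquad q_b\in R[\eta]_{\le h-1},\qquad
\varphi_b\in\CC\qquad(0\le b\le h).
\]
Define numbers $c=c(\theta)=(c_{bij})$ by the identities in $R[\eta]$
\begin{equation}\label{eq:r}
r_b=(\eta-p)q_b+\varphi_b\xi^h=\sum_{0\le i,j\le h}c_{bij}\xi^i\eta^j .
\end{equation}
With three sets $z,u,v$ of $m$ variables each, put
\[
G_m=\sum_{b,i,j}c_{bij}\,z^bu^iv^j,\qquad f_m=\sum_b\varphi_bz^b.
\]
By \eqref{eq:r}, $r_b(t,p(t))=\varphi_bt^h+O(t^{h+1})$. Consequently
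\begin{equation}\label{eq:limit}
f_m=\lim_{t\to0}\;t^{-h}\,G_m\big|_{u_i=t^{2^i},\ v_i=p(t)^{2^i}} .
\end{equation}

The next proposition says that this limit is not given by a formula of low degree
in the coefficients of $G_m$, even with the help of a few freely chosen numbers.

\begin{proposition}\label{prop:degree}
Let $k,D\ge1$ satisfy
\begin{equation}\label{eq:num}
\bigl(2k(2D+1)+1\bigr)(2D+1)\le h.
\end{equation}
Let $F_0,\dots,F_h$ be polynomials in $c$ and $a=(a_1,\dots,a_k)$, of degree at
most $D$ in $c$. Then the set of $\theta$ for which there is an $a\in\CC^k$ with
\begin{equation}\label{eq:formula}
\varphi_b=F_b(c(\theta),a)\qquad\text{for all }b
\end{equation}
is not Zariski dense.
\end{proposition}

\begin{proof}
Suppose it is dense, and choose a holomorphic solution $a(\theta)$ by Lemma
\ref{lem:section}.

\emph{A linear functional.}
Consider the $(k+1)\times k$ matrix $(\partial F_b/\partial a_l)$, where
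$0\le b\le k$, evaluated at $(c(\theta),a(\theta))$. After shrinking the domain,
it has a holomorphic left kernel vector $(\mu_0,\dots,\mu_k)$ with $\mu_\beta=1$
for some fixed $\beta$. Define a linear functional $\Lambda$ on
$R[\eta]_{\le h}$ by
\begin{equation}\label{eq:Lambda}
\Lambda(\xi^i\eta^j)=\sum_{b=0}^k\mu_b(\theta)\,
\frac{\partial F_b}{\partial c_{\beta ij}}\bigl(c(\theta),a(\theta)\bigr).
\end{equation}
Differentiate \eqref{eq:formula} with respect to $q_\beta$ and $\varphi_\beta$,
keeping the other parameters fixed, and sum with the weights $\mu_b$. The
derivatives of $a(\theta)$ cancel. Using \eqref{eq:r} we obtain
\[
\Lambda\bigl((\eta-p)R[\eta]_{\le h-1}\bigr)=0,\qquad\Lambda(\xi^h)=1.
\]
In particular $\Lambda(\xi^i\eta^j)=\Lambda(\xi^ip^j)$ for $j\le h$.

Put $\gamma=\sum_i\Lambda(\xi^i)\xi^{h-i}\in R$. Its constant term is $1$, and for
$y\in R$ the number $\Lambda(y)$ is the coefficient of $\xi^h$ in $\gamma y$.
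Hence
\begin{equation}\label{eq:gamma}
\gamma p^j=\sum_{i=0}^h\Lambda(\xi^i\eta^j)\,\xi^{h-i}\qquad(0\le j\le h).
\end{equation}

\emph{A line on which the auxiliary numbers are almost constant.}
Fix a point $\theta$ of the domain. Move $p$ along a line $p+\tau y$, keeping
the $q_b$ and $\varphi_b$ fixed, where
\[
y\in\langle\xi,\xi^2,\dots,\xi^N\rangle,\qquad N=2k(2D+1)+1.
\]
Consider the $2k$ functions $a_1,\dots,a_k$ and $\mu_b$, $b\ne\beta$. Their
Taylor coefficients in $\tau$ of orders $1,\dots,2D+1$ are $N-1$ homogeneous
polynomials of positive degree in $y$. They have a common zero $y\ne0$, which we
fix. Along this line $a$ and $\mu$ are constant modulo $\tau^{2D+2}$, and $c$ is
affine linear in $\tau$ by \eqref{eq:r}.

By \eqref{eq:Lambda}, every $\Lambda(\xi^i\eta^j)$ is therefore congruent modulo
$\tau^{2D+2}$ to a polynomial of degree at most $D$ in $\tau$. In particular
$\gamma$ is congruent to some $\tilde\gamma\in R[\tau]$ of degree at most $D$.
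Apply \eqref{eq:gamma} with $j=D+1$, which is at most $h$ by \eqref{eq:num}. The
product
\begin{equation}\label{eq:product}
\tilde\gamma\cdot(p+\tau y)^{D+1}\in R[\tau]
\end{equation}
has degree at most $2D+1$, and it is congruent modulo $\tau^{2D+2}$ to a
polynomial of degree at most $D$. So it has degree at most $D$.

\emph{The contradiction.}
Let $o\le N$ be the order of vanishing of $y$ at $\xi=0$. Lift $\tilde\gamma$,
$p$ and $y$ to $\CC[\xi,\tau]$, and give $\xi$ weight $1$ and $\tau$ weight $-o$.
Since $p\in\xi R$, the part of $p+\tau y$ of lowest weight is a nonzero multiple
of $\xi^o\tau$. Let $\xi^i\tau^j$ be a monomial of lowest weight in
$\tilde\gamma$. As $\tilde\gamma$ contains the monomial $1$, we have
$i\le oj\le oD$. The product of the lifts then contains the monomial
\[
\xi^{\,i+o(D+1)}\,\tau^{\,j+D+1}
\]
with nonzero coefficient. The exponent of $\xi$ is at most $N(2D+1)\le h$, so
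this monomial survives in $R[\tau]$. Thus \eqref{eq:product} has degree greater
than $D$, a contradiction.
\end{proof}

\subsection{The oracle}

Define recursively
\[
g_m=G_m+wK_m,
\]
where $G_m$, $w$ and $K_m$ involve disjoint sets of variables. First regard the
coefficients $c$ of all the $G_m$ as indeterminates. By induction and Lemma
\ref{lem:univ}, $g_m$ has at most $20m^4$ ordinary variables and degree at most
$20m^4$, and $K_m$ has degree at most $4m^3$, with the $c$'s counted in both
degrees. Then substitute $c(\theta_m)$ for the coefficients of $G_m$.

For every choice of the parameters we have $K_m=g_m|_{w=1}-g_m|_{w=0}$. So
$\VP^g=\VNP^g$ by Lemma \ref{lem:univ}(3). Also $G_m=g_m|_{w=0}$, so
$(f_m)\in\overline{\VP^g}$ by \eqref{eq:limit}.

For all large $m$ we impose the requirement that $f_m$ is not a specialization of
any $K_M$ with $m\le M\le2^{m/11}$, where $z$ is identified with
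$(x_1,\dots,x_m)$. Fix such an $M$, and fix arbitrary values of all blocks other
than $\theta_m$. Let $F_b$ be the coefficient of $z^b$ in $K_M(z,0,a)$. It is a
polynomial in at most $k=15M^4$ variables $a$ and in the coefficients of $G_m$,
of degree at most $D=4M^3$. The left side of \eqref{eq:num} is $O(M^{10})$, so
\eqref{eq:num} holds once $m$ exceeds an absolute constant.

By Proposition \ref{prop:degree}, the values of $\theta_m$ that violate the
requirement are not dense, whatever the other blocks are. The set of all
violating parameters is constructible and involves finitely many blocks. It is
therefore contained in a hypersurface, also after $\theta_1,\dots,\theta_{m-1}$
have been fixed. Lemma \ref{lem:choose} gives integer parameters that meet all
the requirements. For these, $(f_m)\notin\VNP^g$ by Lemma \ref{lem:univ}(3).\qed

\begin{remark}
The lower bound in Theorem \ref{thm:one} places no restriction on degrees inside
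the circuit. The proof of Theorem \ref{thm:two} uses the standard requirement
that the summand $p_n(x,e)$ in the definition of $\VNP^g$ has polynomially
bounded degree. We make no claim about the variant without this requirement.
\end{remark}

\end{document}
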